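\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.15in]{geometry}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{propo}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{const}[thm]{Construction}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{ex}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\Proj}{\operatorname{Proj}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Mod}{\mathsf{Mod}}
\newcommand{\QCoh}{\mathsf{QCoh}}
\newcommand{\Coh}{\mathsf{Coh}}
\newcommand{\calO}{\mathcal{O}}
\newcommand{\calF}{\mathcal{F}}
\newcommand{\calL}{\mathcal{L}}
\newcommand{\bG}{\mathbf{G}}
\newcommand{\bB}{\mathbf{B}}
\newcommand{\bT}{\mathbf{T}}
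\newcommand{\bbX}{\mathbb{X}}
\newcommand{\Gb}{\Gamma_\bullet}
\newcommand{\fg}{\mathrm{fg}}
\newcommand{\ngl}{\mathrm{neg}}
\newcommand{\simto}{\xrightarrow{\sim}}

\title{On Serre's theorem for multi-graded Proj schemes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{14A05, 14A15}
\keywords{Proj construction, Brenner--Schr\"oer, graded modules, Serre quotient, flag variety}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Mayeux--Riche describing quasi-coherent sheaves on a multi-graded Proj scheme as a Serre quotient of the category of graded modules. The proof consists in localizing one exact sequence, and uses no invertible sheaves, adjunction or descent. It applies to every quasi-compact Proj scheme, so that the covering assumption of the original statement can be dropped. We also give a direct proof of their description of flag varieties, and of some vector bundles over them, as Proj schemes.
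\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Serre's theorem}

In 1955, J.-P.~Serre showed that coherent sheaves on a projective space are finitely generated graded modules over a polynomial ring, taken modulo those of finite length~\cite{Se55}. Later H.~Brenner and S.~Schr\"oer attached a scheme $X=\Proj^M(A)$ to any commutative ring $A$ graded by a finitely generated abelian group $M$~\cite{BS03}, and A.~Mayeux and S.~Riche extended Serre's theorem to these schemes~\cite[Corollary~5.21]{MR26}. Their statement is that the functors
\[
Q \longmapsto \widetilde{Q} \qquad \text{and} \qquad \calF \longmapsto \Gb(\calF)=\bigoplus_{\alpha \in M} \Gamma\bigl(X,\calO_X(\alpha) \otimes \calF\bigr)
\]
induce mutually inverse equivalences between $\QCoh(X)$ and the category of graded $A$-modules modulo those with $\widetilde Q=0$. They make two assumptions. The first is that $X$ is quasi-compact. The second is that $X$ is covered by charts $\Spec (A_f)_0$ for which $A_f$ has a homogeneous unit in every degree; we will call this the \emph{covering assumption}.

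In this paper we give a simpler proof of this theorem, which requires quasi-compactness only (Theorem~\ref{thm:serre}).

\subsection{The method}

We let the ring $A$ in the definition of $\Gb$ vary among graded modules, by setting
\[
\Gb(Q,\calF)=\bigoplus_{\alpha \in M} \Gamma\bigl(X,\widetilde{Q(\alpha)} \otimes \calF\bigr).
\]
Localizing the sheaf axiom shows that the sheaf associated with this module is $\widetilde{Q} \otimes \calF$. The case $Q=A$ is one half of the theorem. For the other half we do not look for a morphism from $Q$ to $\Gb(\widetilde Q)$; in general no suitable one exists (Example~\ref{ex:weighted}). We map both modules to a third one:
\[
Q \longrightarrow \Gb(Q,\calO_X) \longleftarrow \Gb(A,\widetilde{Q}).
\]
By the same computation both arrows induce the identity of $\widetilde Q$, so they are invertible in the quotient category. This is the whole argument.

\subsection{Contents}

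Section~\ref{sec:proj} recalls the construction of $\Proj^M(A)$. In Section~\ref{sec:flag} we treat the other principal result of~\cite{MR26}, which identifies flag varieties and some vector bundles over them with Proj schemes. Section~\ref{sec:qcoh}, which is independent of Section~\ref{sec:flag}, contains the proof of the theorem, followed by its coherent and derived versions. No result of~\cite{MR26} is used in the proofs.

\subsection{Relations with earlier work}

The earlier proofs known to us are of three kinds.
\begin{enumerate}
\item The proof in~\cite[\S 5]{MR26} first shows that the sheaves $\calO_X(\alpha)$ are invertible. It then establishes that $\Gb$ is right adjoint to $Q \mapsto \widetilde Q$, identifies the charts with nonvanishing loci of sections, and applies the extension theorem for sections of invertible sheaves~\cite[Tag 01PW]{stacks}. It concludes with Gabriel's criterion for an exact functor with a fully faithful right adjoint to be a quotient functor.
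\item When $M$ is free, \cite[Remarks~5.20 and~5.23]{MR26} give a second proof. One shows that an open subscheme of $\Spec(A)$ is a torsor over $X$, describes $\QCoh(X)$ by descent, and studies the direct image of equivariant sheaves to $\Spec(A)$. This too relies on the covering assumption.
\item For varieties admitting a Cox ring, where the twists need not be invertible, Perling~\cite{Pe11} constructs a different functor, which is a right adjoint of $Q \mapsto \widetilde Q$. Gabriel's criterion then applies; see also~\cite{BL12} for coherent sheaves.
\end{enumerate}
Our proof keeps only the localization of a \v{C}ech sequence. This is the classical computation behind both the extension theorem in~(1) and the quasi-coherence of the direct image in~(2), and we carry it out in full.

The isomorphism $\widetilde{\Gb(\calF)} \cong \calF$ is not new, even without invertibility of the twists. It is due to Cox~\cite{Co95} and Musta\c{t}\u{a}~\cite{Mu02} for toric varieties. Mallick--Roy state it for multi-graded Proj schemes, referring to Cox's argument, and note that the two functors are not adjoint~\cite[Proposition~3.12 and the subsequent remark]{MaRo22}. The two arrows displayed above are standard as well (see~\cite[\S 5.2]{MR26}). Our contribution is the observation that a single computation, made with two variables, yields both halves of the equivalence. We have not found Theorem~\ref{thm:serre} in this generality in the literature.

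\subsection{Some notations and conventions}

Throughout, $M$ is a finitely generated abelian group and $A$ is a commutative $M$-graded ring. We write $\Mod^M(A)$ for the category of $M$-graded $A$-modules and degree-preserving morphisms. The shift $Q(\alpha)$ of a module $Q$ is defined by $Q(\alpha)_\beta=Q_{\alpha+\beta}$. Tensor products of sheaves are taken over the structure sheaf. Statements in~\cite{MR26} are numbered as in its arXiv version.

We use the following facts on the quotient $\pi : \mathsf{A} \to \mathsf{A}/\mathsf{C}$ of an abelian category by a Serre subcategory~\cite[Chap.~III, \S 1]{Ga62}. The two categories have the same objects, and
\begin{equation}\label{eqn:hom}
\Hom_{\mathsf{A}/\mathsf{C}}(P,Q)=\varinjlim \Hom_{\mathsf{A}}(P',Q/Q'),
\end{equation}
where $P' \subset P$ and $Q' \subset Q$ run over subobjects with $P/P'$ and $Q'$ in $\mathsf{C}$. A morphism whose kernel and cokernel lie in $\mathsf{C}$ becomes invertible under $\pi$. Every morphism of $\mathsf{A}/\mathsf{C}$ is a composition of morphisms $\pi(u)$ and inverses of such. An exact functor which vanishes on $\mathsf{C}$ factors uniquely through $\pi$.

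\section{Potions and Proj schemes}\label{sec:proj}

This section only recalls constructions from~\cite[\S 2]{BS03} and~\cite[\S\S 2, 3, 5.1]{MR26}.

\subsection{Relevant elements}

For $f \in A$ homogeneous and $Q \in \Mod^M(A)$, the localization $Q_f$ is graded, and we denote its degree-$0$ part by $Q_{(f)}$. The rings $A_{(f)}$ are called \emph{potions} in~\cite{MR26}.

\begin{dfn}
A homogeneous element $f \in A$ is \emph{relevant} if the degrees of the homogeneous divisors of its powers generate a subgroup of finite index in $M$.
\end{dfn}

These divisors are units in $A_f$. Any homogeneous multiple of a relevant element is relevant.

\begin{lem}\label{lem:potion}
Let $f$ be relevant and $g$ be homogeneous. There exist $n \geqslant 1$ and a homogeneous unit $u \in A_f$ of degree $n\deg(g)$. For any such pair, setting $t=g^n/u \in A_{(f)}$, we have $Q_{(fg)}=(Q_{(f)})_t$ for all $Q \in \Mod^M(A)$.
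\end{lem}

\begin{proof}
The pair exists because the degrees of the homogeneous units of $A_f$ form a subgroup of finite index. Inverting $g$ in the $A_f$-module $Q_f$ amounts to inverting $t$. Since $t$ has degree $0$, this can be done in each degree separately.
\end{proof}

\subsection{The scheme and its sheaves}

\begin{const}
By Lemma~\ref{lem:potion}, $\Spec(A_{(fg)})$ is a principal open subscheme of $\Spec(A_{(f)})$ when $f$ is relevant. The scheme $X=\Proj^M(A)$ is glued from the schemes $D_\dagger(f)=\Spec(A_{(f)})$, for $f$ relevant, in such a way that
\[
D_\dagger(f) \cap D_\dagger(g)=D_\dagger(fg).
\]
By the same lemma, for $Q \in \Mod^M(A)$ the modules $Q_{(f)}$ glue to a quasi-coherent sheaf $\widetilde Q$ on $X$. We set $\calO_X(\alpha)=\widetilde{A(\alpha)}$.
\end{const}

(In~\cite{MR26} the charts are indexed by finitely generated relevant multiplicative subsets. Replacing such a subset by the product of its generators does not change the localization, so the scheme is the same.)

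The functor $Q \mapsto \widetilde Q$ is exact. Hence the \emph{negligible} modules, i.e.~those with $\widetilde Q=0$, form a Serre subcategory $\Mod^M(A)_{\ngl}$, and we obtain a functor
\[
\mathsf{L} : \Mod^M(A)/\Mod^M(A)_{\ngl} \longrightarrow \QCoh(X).
\]

\section{Flag varieties and vector bundles}\label{sec:flag}

\subsection{The setting}

Let $\bG$ be a connected reductive group over an algebraically closed field, with a Borel subgroup $\bB$ and a maximal torus $\bT \subset \bB$. Let $\bbX$ be the character lattice of $\bT$, and let $\bbX_+$ be the set of dominant weights, the roots of $\bB$ being negative. We need two facts on the invertible sheaves $\calO_{\bG/\bB}(\lambda)$.
\begin{enumerate}
\item If $\lambda$ is dominant, then $\calO_{\bG/\bB}(\lambda)$ has a nonzero section~\cite[II.2.6]{Ja03}. Translating this section by $\bG$, one sees that the sheaf is globally generated.
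\item If $\lambda$ is strictly dominant, then $\calO_{\bG/\bB}(\lambda)$ is ample~\cite[II.4.4]{Ja03}.
\end{enumerate}

Let $W$ be a finite-dimensional $\bG$-module and $V \subset W$ be a $\bB$-stable subspace. Consider the vector bundle $Y=\bG \times^{\bB} V$ over $\bG/\bB$, the pullbacks $\calO_Y(\lambda)$ of the sheaves $\calO_{\bG/\bB}(\lambda)$, and the $\bbX$-graded ring
\[
A_V=\bigoplus_{\lambda \in \bbX_+} \Gamma(Y,\calO_Y(\lambda)).
\]
The map $[g,v] \mapsto (g\bB,gv)$ is a closed immersion of $Y$ in $\bG/\bB \times W$. Thus $Y$ is projective over the ring $\calO(W)$, and $\calO_Y(\lambda)$ is ample for $\lambda$ strictly dominant.

We write $Y_s$ for the nonvanishing locus of a section $s$ of an invertible sheaf, and recall a classical fact.

\begin{lem}\label{lem:ample}
Let $Y$ be a projective scheme over a noetherian ring $R$, and let $s$ be a global section of an ample invertible sheaf $\calL$. Then $Y_s$ is affine, and $\calO(Y_s)$ is the colimit of the groups $\Gamma(Y,\calL^{\otimes n})$, $n \geqslant 0$, along multiplication by $s$.
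\end{lem}

\begin{proof}
Choose sections of some power $\calL^{\otimes n}$ which define an immersion in a projective space over $R$, and add $s^n$ to them. The resulting immersion is closed because $Y$ is proper, and $Y_s$ is the preimage of a standard affine chart. The second claim holds for any invertible sheaf on a quasi-compact quasi-separated scheme~\cite[Tag 01PW]{stacks}.
\end{proof}

\subsection{Comparison of the charts}

The following statement is~\cite[Proposition~4.9]{MR26}. For $V=0$ it is~\cite[Proposition~4.2]{MR26}, which concerns the flag variety itself.

\begin{propo}\label{prop:flag}
There is a canonical isomorphism $\bG \times^{\bB} V \cong \Proj^{\bbX}(A_V)$.
\end{propo}

\begin{proof}
Let $f \in A_V$ be relevant and nonzero, of degree $\lambda$. As $Y$ is integral, the powers of $f$ are nonzero. So if $f^n=ab$ with $a,b$ homogeneous, the degrees of $a$ and $b$ are dominant, with sum $n\lambda$. If a positive coroot vanished on $\lambda$, it would therefore vanish on the degree of every such $a$, and $f$ would not be relevant. Hence $\lambda$ is strictly dominant.

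By Lemma~\ref{lem:ample}, $Y_f$ is affine with ring $(A_V)_{(f)}$, a fraction $a/f^n$ being read as a quotient of sections. The resulting isomorphisms $Y_f \cong D_\dagger(f)$ are compatible with restriction to $Y_f \cap Y_g=Y_{fg}$. They therefore identify $\Proj^{\bbX}(A_V)$ with the union of the $Y_f$ for $f$ relevant.

It remains to see that this union contains any given $y \in Y$. Choose dominant weights $\lambda_1,\dots,\lambda_r$ generating a subgroup of finite index in $\bbX$, and sections $s_i$ of $\calO_Y(\lambda_i)$ which do not vanish at $y$. Then $f=s_1 \cdots s_r$ is relevant, and $y \in Y_f$.
\end{proof}

\begin{rmk}
The comparison of $Y_f$ with $D_\dagger(f)$ comes from~\cite[\S 4]{BS03}, and the strict dominance of relevant degrees from~\cite[Lemma~4.4]{MR26}. Combining them directly avoids the other ingredients of~\cite[\S 4]{MR26}: the reduction to simply connected groups, the surjectivity of multiplication of sections, the Koszul resolution, Kempf's vanishing theorem, and the separatedness of the Proj scheme.
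\end{rmk}

\section{Quasi-coherent sheaves}\label{sec:qcoh}

We return to an arbitrary $M$-graded ring $A$, and set $X=\Proj^M(A)$.

\subsection{Twisted sections}

\begin{dfn}
For $Q \in \Mod^M(A)$ and $\calF \in \QCoh(X)$, we set
\[
\Gb(Q,\calF)=\bigoplus_{\alpha \in M} \Gamma\bigl(X,\widetilde{Q(\alpha)} \otimes \calF\bigr).
\]
This is a graded $A$-module, on which $a \in A_\beta$ acts through the morphisms $a : Q(\alpha) \to Q(\alpha+\beta)$. In particular $\Gb(\calF):=\Gb(A,\calF)$ is the usual module of twisted sections.
\end{dfn}

\begin{lem}\label{lem:key}
Assume that $X$ is quasi-compact. For any relevant $g \in A$, restriction to $D_\dagger(g)$ induces an isomorphism of graded $A_g$-modules
\[
\Gb(Q,\calF)_g \simto Q_g \otimes_{A_{(g)}} \calF(D_\dagger(g)).
\]
\end{lem}

\begin{proof}
For $f$ relevant, set
\[
E(f)=\bigoplus_{\alpha \in M} \Gamma\bigl(D_\dagger(f),\widetilde{Q(\alpha)} \otimes \calF\bigr)=Q_f \otimes_{A_{(f)}} \calF(D_\dagger(f)),
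\]
where the equality holds because $D_\dagger(f)$ is affine. Quasi-coherence gives $\calF(D_\dagger(fg))=A_{(fg)} \otimes_{A_{(f)}} \calF(D_\dagger(f))$, whence
\begin{equation}\label{eqn:loc}
E(fg)=Q_{fg} \otimes_{A_{(f)}} \calF(D_\dagger(f))=E(f)_g.
\end{equation}
Cover $X$ by finitely many charts $D_\dagger(f_i)$. The sheaf axiom, applied in each degree, gives an exact sequence of graded $A$-modules
\[
0 \longrightarrow \Gb(Q,\calF) \longrightarrow \bigoplus_i E(f_i) \longrightarrow \bigoplus_{i,j} E(f_if_j).
\]
Localizing at $g$ and using~\eqref{eqn:loc}, we obtain the exact sequence
\[
0 \longrightarrow \Gb(Q,\calF)_g \longrightarrow \bigoplus_i E(f_ig) \longrightarrow \bigoplus_{i,j} E(f_if_jg).
\]
By the sheaf axiom for the covering of $D_\dagger(g)$ by the $D_\dagger(f_ig)$, the kernel of the last arrow is $E(g)$.
\end{proof}

\subsection{The equivalence}

\begin{thm}\label{thm:serre}
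Assume that $X=\Proj^M(A)$ is quasi-compact, and let $\pi$ be the quotient functor from $\Mod^M(A)$ to $\Mod^M(A)/\Mod^M(A)_{\ngl}$. Then
\[
\mathsf{L} : \Mod^M(A)/\Mod^M(A)_{\ngl} \longrightarrow \QCoh(X)
\]
and $\pi \circ \Gb$ are mutually inverse equivalences of categories.
\end{thm}

\begin{proof}
Taking $Q=A$ and degree $0$ in Lemma~\ref{lem:key}, we get isomorphisms $\Gb(\calF)_{(g)} \simto \calF(D_\dagger(g))$. Being induced by restriction of sections, they are natural in $\calF$ and compatible with passage from $g$ to a multiple. They glue to a natural isomorphism $\widetilde{\Gb(\calF)} \simto \calF$. Thus $\mathsf{L} \circ \pi \circ \Gb \cong \mathrm{id}$.

Now let $Q \in \Mod^M(A)$, and consider the natural morphisms of graded $A$-modules
\begin{equation}\label{eqn:roof}
Q \xrightarrow{\ \eta\ } \Gb(Q,\calO_X) \xleftarrow{\ \mu\ } \Gb(A,\widetilde Q).
\end{equation}
Here $\eta$ sends $q \in Q_\alpha$ to the section of $\widetilde{Q(\alpha)}$ equal to $q/1$ on each chart, and $\mu$ is induced by the multiplication maps $\calO_X(\alpha) \otimes \widetilde Q \to \widetilde{Q(\alpha)}$. By Lemma~\ref{lem:key}, the localization of~\eqref{eqn:roof} at a relevant element $g$ is
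\[
Q_g \xrightarrow{\ \mathrm{id}\ } Q_g \xleftarrow{\ \mathrm{mult}\ } A_g \otimes_{A_{(g)}} Q_{(g)}.
\]
In degree $0$ both arrows are the identity of $Q_{(g)}$. Hence $\eta$ and $\mu$ have negligible kernels and cokernels, and we obtain an isomorphism
\[
\pi(\mu)^{-1} \circ \pi(\eta) : \pi(Q) \simto \pi\bigl(\Gb(\widetilde Q)\bigr).
\]
It is natural with respect to morphisms of modules. It is then natural with respect to all morphisms in the quotient, since these are compositions of morphisms of modules and inverses of such. Thus $\mathrm{id} \cong \pi \circ \Gb \circ \mathsf{L}$.
\end{proof}

The next example shows that, without the covering assumption, \eqref{eqn:roof} cannot be replaced by a single morphism $Q \to \Gb(\widetilde Q)$.

\begin{ex}\label{ex:weighted}
Let $M=\mathbb{Z}$ and $A=\Bbbk[x,y]$, where $\Bbbk$ is a field, $\deg(x)=1$ and $\deg(y)=2$. Then $X=D_\dagger(x) \cup D_\dagger(y)$. Take $Q=A(1)$. The cokernel of the injection $x : A \to Q$ is killed by $x$ and concentrated in odd degrees, so it is negligible. Hence $\widetilde Q \cong \calO_X$ and $\Gb(\widetilde Q) \cong A_x \cap A_y=A$. Since $A_{-1}=0$, every morphism $Q \to \Gb(\widetilde Q)$ is zero. In particular $\Gb$ is not right adjoint to $Q \mapsto \widetilde Q$. The diagram~\eqref{eqn:roof} here reads $A(1) \xrightarrow{\mathrm{id}} A(1) \xleftarrow{x} A$.
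\end{ex}

\subsection{Coherent sheaves}

When $A$ is noetherian, we write $\Mod^M_{\fg}(A)$ for the abelian category of finitely generated graded modules, and $\Mod^M_{\fg}(A)_{\ngl}$ for its subcategory of negligible objects. The following statement is~\cite[Proposition~5.24]{MR26}, whose proof there goes through the covering assumption. The deduction from the quasi-coherent case is the usual one (compare~\cite{BL12}).

\begin{cor}\label{cor:coh}
If $A$ is noetherian, then $X$ is noetherian and $Q \mapsto \widetilde Q$ induces an equivalence
\[
\Mod^M_{\fg}(A)/\Mod^M_{\fg}(A)_{\ngl} \simto \Coh(X).
\]
\end{cor}

\begin{proof}
The ideal generated by the relevant elements is generated by finitely many of them, say $f_1,\dots,f_r$. Any relevant $g$ can be written $\sum_i b_if_i$, with $b_i$ homogeneous of degree $\deg(g)-\deg(f_i)$. The elements $b_if_i/g \in A_{(g)}$ have sum $1$. By Lemma~\ref{lem:potion}, $D_\dagger(g)$ is therefore covered by the $D_\dagger(gb_if_i) \subset D_\dagger(f_i)$. So the $D_\dagger(f_i)$ cover $X$, and Theorem~\ref{thm:serre} applies.

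Let $Q$ be finitely generated and $f$ be relevant. Any $A_{(f)}$-submodule $N \subset Q_{(f)}$ is the degree-$0$ part of the submodule $A_f N$ of the noetherian $A_f$-module $Q_f$. Hence $Q_{(f)}$ is a noetherian $A_{(f)}$-module. It follows that $X$ is noetherian (take $Q=A$) and that $\widetilde Q$ is coherent.

Submodules and quotients of finitely generated modules are finitely generated. So for two such modules the colimit~\eqref{eqn:hom} is the same in $\Mod^M_{\fg}(A)$ and in $\Mod^M(A)$, and our functor is fully faithful by Theorem~\ref{thm:serre}.

Finally, by the same theorem any coherent sheaf is isomorphic to some $\widetilde Q$. Choose finitely many generators of each $Q_{(f_i)}$, written as fractions with homogeneous numerators. These numerators generate a graded submodule $P \subset Q$ which is finitely generated and satisfies $\widetilde P=\widetilde Q$.
\end{proof}

\subsection{Derived categories}

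Let $\mathsf{C}$ be a Serre subcategory of an abelian category $\mathsf{A}$, and let $? \in \{+,-,\mathrm{b}\}$. By~\cite[Theorem~3.2]{Mi91}, $D^?(\mathsf{A}/\mathsf{C})$ is the Verdier quotient of $D^?(\mathsf{A})$ by the complexes with cohomology in $\mathsf{C}$. Combining this with Theorem~\ref{thm:serre} and Corollary~\ref{cor:coh}, we recover~\cite[Propositions~5.26 and~5.27]{MR26} without the covering assumption. Below, $D^?_{\ngl}$ denotes the subcategory of complexes with negligible cohomology.

\begin{cor}
If $X$ is quasi-compact, then $Q \mapsto \widetilde Q$ induces an equivalence
\[
D^?\Mod^M(A)/D^?_{\ngl}\Mod^M(A) \simto D^?\QCoh(X).
\]
If $A$ is noetherian, it also induces an equivalence
\[
D^?\Mod^M_{\fg}(A)/D^?_{\ngl}\Mod^M_{\fg}(A) \simto D^?\Coh(X).
\]
\end{cor}

\end{document}
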